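\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CH}{{\rm CH}}

\title{Symmetric correspondences and the universal ${\rm CH}_0$ group of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that a cohomological decomposition of the diagonal of a smooth cubic hypersurface implies a Chow-theoretic one. The proof is the same in all dimensions, does not need her hypothesis on $2$-torsion, and only requires a decomposition modulo numerical equivalence. It consists in showing that a symmetric correspondence acts on the generic point as a scalar, equal to half of an explicit intersection number. We also recover Voisin's criteria for cubic threefolds and fourfolds.
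\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and fix a point $x\in X$. A {\it Chow-theoretic decomposition of the diagonal} of $X$ is an equality
\begin{equation}\label{eqdec}
\Delta_X=X\times x+Z\quad{\rm in}\ \CH^n(X\times X),
\end{equation}
in which the support of $Z$ lies in $D\times X$ for a closed algebraic subset $D\subsetneq X$. Its existence is equivalent to the universal triviality of $\CH_0(X)$ (see \cite{ACTP}), and is necessary for stable rationality. The decomposition is called {\it cohomological} if (\ref{eqdec}) is only required in $H^{2n}(X\times X,\mathbb Z)$, and {\it numerical} if it is only required modulo numerical equivalence. The following is known about these conditions.

1) A cohomological decomposition does not imply a Chow-theoretic one in general. Ottem \cite{ottem} gives a rationally connected threefold as a counterexample.

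2) The implication does hold for a smooth cubic hypersurface $X$ such that $H^*(X,\mathbb Z)/H^*(X,\mathbb Z)_{alg}$ has no $2$-torsion. This is the main theorem of Voisin's paper \cite[Theorem 1.1]{voisin}. The hypothesis is satisfied when $n$ is odd, when $n\leq 4$, and when $X$ is very general.

3) These conditions are restrictive for cubics. By Engel, de Gaay Fortman and Schreieder \cite{EGFS}, the very general cubic threefold has no cohomological decomposition.

Our aim is to give a simple proof of Voisin's theorem, in the following stronger form.

\begin{theo}\label{theomain}
Let $X\subset\mathbb P^{n+1}$ be any smooth complex cubic hypersurface. If $X$ has a cohomological, or merely a numerical, decomposition of the diagonal, then it has a Chow-theoretic one. The three conditions are thus equivalent.
\end{theo}

For $n\leq1$ there is nothing to prove. Indeed, the three equivalence relations agree if $n=0$. If $n=1$, numerical and homological equivalence agree on $X\times X$, and the action on $H^1(X,\mathbb Z)\neq0$ excludes any decomposition. From now on, $X$ is a smooth cubic of dimension $n\geq2$.

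Let $K=\mathbb C(X)$, let $\delta\in X(K)$ be the generic point, and put
$$A:=\CH_0(X_K)/\mathbb Zx_K.$$
By the localization sequence, a decomposition (\ref{eqdec}) exists if and only if $\delta=0$ in $A$. We call a class on a product $V\times V$ {\it symmetric} if it is represented by a cycle which is invariant, as a cycle, under the exchange of the factors. Let $h$ be the hyperplane class of $X$ and let $h_i=pr_i^*h$. For $W\in\CH^n(X\times X)$, set
$$t(W):=\deg\Big(W\cdot\Big(\Delta_X+\sum_{i=0}^nh_1^ih_2^{n-i}\Big)\Big).$$
Theorem \ref{theomain} follows in a few lines from the next formula.

\begin{theo}\label{theoscalar}
If $W\in\CH^n(X\times X)$ is symmetric, then $t(W)$ is even and
$$W_*\delta=\frac{t(W)}2\,\delta\quad{\rm in}\ A.$$
\end{theo}

To prove it, we view $W$ as an $n$-dimensional family of unordered pairs of points of $X$. The relation between three collinear points shows that $W$ multiplies $\delta$ by the number of lines spanned by these pairs which pass through a general point of $\mathbb P^{n+1}$. A Chern class identity shows that this number is $t(W)/2$ modulo $2$.

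Let us compare this with earlier work. Symmetrizing the decomposition, passing to the Hilbert square $X^{[2]}$, and using the residual point of a secant line are all ideas of \cite{voisin}. The main difficulty there is to find a {\it cohomologically trivial} lift to $X^{[2]}$. This requires a study modulo $2$ of the cohomology of $X^{[2]}$, a monodromy argument, Totaro's theorem \cite{totaro} on torsion in that cohomology, and the $2$-torsion hypothesis. The lift is then analyzed by identifying a blow-up of $X^{[2]}$ with a blow-up of a projective bundle over $X$, and by treating the cycles which come from the variety of lines. The shorter arguments in low dimension, in \cite{voisin} and in Mboro's paper \cite{mboro}, use the same lift together with the nilpotence theorem of Voevodsky and Voisin. None of these steps is needed here, because {\it any} lift will do: only the parity of one intersection number matters.

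We take from Shen \cite{shen} the argument showing that ${}^t\Gamma\circ\Gamma$ is symmetric. Relations between cycles on cubics obtained from secant lines appear in \cite{shenrel}. For secants to a surface in a cubic fourfold, the parity computation is an application of the double point formula, carried out by Voisin \cite[Section 5]{voisin}, by Hassett \cite{hassett} and, for arbitrary singularities, by Singh \cite[Proposition 3.1]{singh}. Proposition \ref{propparity} extends it to all symmetric cycles in all dimensions. Besides standard intersection theory \cite{fulton}, the only result quoted in the proofs of Theorems \ref{theomain} and \ref{theoscalar} is the classical unirationality of degree $2$ of $X$.

The paper has two further sections. Section \ref{secproof} contains the complete proofs of both theorems. In Section \ref{secapp} we apply Theorem \ref{theoscalar} to cubics of dimension $3$ and $4$.

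\section{Chow-theoretic and numerical decomposition of the diagonal}\label{secproof}

There is a dominant rational map $\mathbb P^n\dashrightarrow X$ of degree $2$. Consequently
\begin{equation}\label{eqtwo}
\CH_0(X)=\mathbb Zx,\qquad 2A=0
\end{equation}
(see \cite[Appendix B]{CG} and \cite[Section 2]{ACTP}). In particular, $0$-cycles defined over $\mathbb C$ vanish in $A$. Hence any $\Gamma\in\CH^n(X\times X)$ acts on $A$ by $\Gamma_*z=pr_{2*}(\Gamma_K\cdot pr_1^*z)$, compatibly with composition. The class $\Gamma_*\delta$ is the restriction of $\Gamma$ to the generic fiber of $pr_1$. It vanishes if $\Gamma$ is supported on $D\times X$ with $D\subsetneq X$.

We begin with Shen's lemma \cite[Section 3]{shen}, and include its proof.

\begin{lemm}\label{lesym}
Let $Y,\,Y'$ be smooth and projective, and let $\Gamma\in\CH(Y\times Y')$. Then ${}^t\Gamma\circ\Gamma\in\CH(Y\times Y)$ is symmetric.
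\end{lemm}

\begin{proof}
Let $V=Y\times Y'$ and $U=(V\times V)\setminus\Delta_V$. The exchange of the factors acts freely on $U$. So the quotient $\pi:U\to U'$ is an \'etale map of smooth varieties, and the invariant cycles on $U$ are the pull-backs of cycles on $U'$. Every cycle supported on $\Delta_V$ is invariant. By localization, a class on $V\times V$ is therefore symmetric if and only if its restriction to $U$ lies in $\pi^*\CH(U')$. It follows that symmetric classes form a subring of $\CH(V\times V)$.

This subring contains $\Gamma\times\Gamma$ and the pull-back of $\Delta_{Y'}$. The push-forward of their product to $Y\times Y$ is then symmetric, and it equals ${}^t\Gamma\circ\Gamma$.
\end{proof}

Let $\tau:B\to X\times X$ be the blow-up of the diagonal, $E$ its exceptional divisor, and $f,\,g:B\to X$ the two projections. The quotient of $B$ by its involution $\iota$ is the smooth variety $X^{[2]}$. The quotient map $r:B\to X^{[2]}$ is flat of degree $2$, with $r^*r_*=1+\iota_*$. The map $(r,f)$ identifies $B$ with the universal subscheme in $X^{[2]}\times X$.

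Each $\xi\in X^{[2]}$ spans a line $\ell_\xi\subset\mathbb P^{n+1}$. These lines form the $\mathbb P^1$-bundle
$$I\subset X^{[2]}\times\mathbb P^{n+1}$$
of rank one quotients of $\mathcal E:=r_*f^*\mathcal O_X(1)$. Let $\sigma\in\CH^n(X^{[2]})$ be the restriction of $[I]$ to $X^{[2]}\times\{{\rm point}\}$. Equivalently, $\sigma$ is the push-forward of $c_1(\mathcal O_I(1))^{n+1}$. Evaluation at the first point gives the usual exact sequence
$$0\to g^*\mathcal O_X(1)(-E)\to r^*\mathcal E\to f^*\mathcal O_X(1)\to0.$$
Put $a=f^*h$, $b=g^*h$ and $b'=b-E$. Then $a$ and $b'$ are the Chern roots of $r^*\mathcal E$. So all symmetric polynomials in $a,\,b'$ lie in the image of $r^*$, and
\begin{equation}\label{eqsigma}
r^*\sigma=\sum_{i=0}^na^i\,b'^{\,n-i}.
\end{equation}

The following observation is Voisin's \cite[Corollary 2.4]{voisin}; we reprove it.

\begin{lemm}\label{lelift}
Every symmetric $W\in\CH^n(X\times X)$ equals $\tau_*r^*v$ for some $v\in\CH^n(X^{[2]})$.
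\end{lemm}

\begin{proof}
Away from the diagonal, an invariant cycle descends to $X^{[2]}$. Taking closures proves the claim up to a multiple of $\Delta_X$. Finally, $\Delta_X=(-1)^{n-1}\tau_*(E^n)$ and $E=r^*(r_*a-c_1(\mathcal E))$.
\end{proof}

The next two propositions are the core of the argument.

\begin{prop}\label{propsecant}
Let $v\in\CH^n(X^{[2]})$ and $W=\tau_*r^*v$. Then
$$W_*\delta=\deg(v\cdot\sigma)\,\delta\quad{\rm in}\ A.$$
\end{prop}

\begin{proof}
The general secant line is not contained in $X$, so $I\cap(X^{[2]}\times X)$ is an effective divisor on the smooth variety $I$. It contains $B$, and we write it as $B+R$ with $R$ effective. Thus $[I]$ restricts to $[B]+[R]$ on $X^{[2]}\times X$. On the other hand, $[I]-pr_1^*\sigma$ is a multiple of the hyperplane class of $\mathbb P^{n+1}$. Passing to the generic fiber over $X$, where that class vanishes, we get
\begin{equation}\label{eqsplit}
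\sigma_K=[B_\delta]+[R_\delta]\quad{\rm in}\ \CH^n(X^{[2]}_K),
\end{equation}
where $B_\delta$ and $R_\delta$ are the generic fibers of $B$ and $R$. Let $m=\deg(v\cdot[B_\delta])$ and $m'=\deg(v\cdot[R_\delta])$, so that $m+m'=\deg(v\cdot\sigma)$.

We intersect (\ref{eqsplit}) with $v$ and apply the map
$$\phi:=f_*r^*:\CH_0(X^{[2]}_K)\to A,$$
which sends a subscheme to its $0$-cycle. There are three terms to compute.

(i) The class $v\cdot\sigma$ is defined over $\mathbb C$, so $\phi(v\cdot\sigma_K)=0$.

(ii) We have $[B_\delta]=r_*f^*\delta$. Hence $v\cdot[B_\delta]=r_*z$, where $z=r^*v\cdot f^*\delta$ is a $0$-cycle of degree $m$ supported on $f^{-1}(\delta)$. Then $f_*z=m\delta$, and $g_*z=W_*\delta$ by the projection formula. So
$$\phi(v\cdot[B_\delta])=f_*z+g_*z=m\delta+W_*\delta.$$

(iii) The class $v\cdot[R_\delta]$ is represented by a $0$-cycle of degree $m'$ supported on $R_\delta$. Let $\xi$ be a closed point of $R_\delta$, with residue field $L$. It defines a subscheme $\xi\subset X_L$ of length $2$, whose line $\ell=\ell_\xi$ passes through $\delta_L$. If $\ell\not\subset X_L$, then $R$ cuts on $\ell$ an effective divisor of degree $1$ containing $\delta_L$, so $\ell\cap X_L=\xi+\delta_L$ as divisors. If $\ell\subset X_L$, then $\xi+\delta_L$ is a divisor of degree $3$ on $\ell\cong\mathbb P^1_L$, so it represents $c_1(\mathcal O_\ell(3))$. In both cases
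$$[\xi]+\delta_L=X_L\cdot\ell=h^n=3x_L\quad{\rm in}\ \CH_0(X_L).$$
Pushing forward to $X_K$ gives $\phi(\xi)=-[L:K]\,\delta$. Therefore $\phi(v\cdot[R_\delta])=-m'\delta$.

Altogether $W_*\delta=(m'-m)\delta$. This equals $(m+m')\delta$ because $2A=0$.
\end{proof}

\begin{prop}\label{propparity}
Let $v\in\CH^n(X^{[2]})$ and $W=\tau_*r^*v$. Then
$$t(W)\equiv2\deg(v\cdot\sigma)\pmod 4.$$
\end{prop}

\begin{proof}
Consider the rank $n$ bundle $\mathcal N=f^*(T_X(-1))\otimes g^*\mathcal O_X(1)$ on $B$. Since $f=g$ on $E$, its restriction to $E$ is the pull-back of the normal bundle $T_X$ of the diagonal. The key formula for blow-ups \cite[Proposition 6.7(a)]{fulton} says that $\tau^*\Delta_X$ is the push-forward from $E$ of $c_{n-1}(\mathcal N_{|E}/\mathcal O_E(E))$. That is,
\begin{equation}\label{eqkey}
\tau^*\Delta_X=E\cdot\sum_{i=0}^{n-1}c_i(\mathcal N)(-E)^{n-1-i}=c_n(\mathcal N)-c_n(\mathcal N(-E)).
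\end{equation}
By the Euler and normal bundle sequences,
$$c(T_X(-1))=\frac1{(1-h)(1+2h)}\equiv\frac{1-2h}{1-h}=2-\sum_{i\geq0}h^i\pmod4.$$
Hence, modulo $4\,\CH^n(B)$,
$$c_n(\mathcal N)\equiv2b^n-\sum_{i=0}^na^ib^{n-i},\qquad
c_n(\mathcal N(-E))\equiv2b'^{\,n}-\sum_{i=0}^na^i\,b'^{\,n-i}.$$
Substituting in (\ref{eqkey}) and using (\ref{eqsigma}), we obtain
\begin{equation}\label{eqmodfour}
\tau^*\Big(\Delta_X+\sum_{i=0}^nh_1^ih_2^{n-i}\Big)\equiv r^*\sigma+2(b^n-b'^{\,n})\pmod4.
\end{equation}
Both $a^n+b^n=r^*r_*(a^n)$ and $a^n+b'^{\,n}$ lie in the image of $r^*$. So $b^n-b'^{\,n}=r^*\gamma$ for some $\gamma\in\CH^n(X^{[2]})$. Now intersect (\ref{eqmodfour}) with $r^*v$. The left side gives $t(W)$. As $r$ has degree $2$, the right side gives $2\deg(v\cdot\sigma)+4\deg(v\cdot\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoscalar}]
Write $W=\tau_*r^*v$ by Lemma \ref{lelift}. By Proposition \ref{propparity}, $t(W)/2$ is an integer with the same parity as $\deg(v\cdot\sigma)$. Since $2A=0$, Proposition \ref{propsecant} gives the formula.
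\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Suppose that $\Gamma=\Delta_X-X\times x-Z$ is numerically trivial, with $Z$ supported on $D\times X$, $D\subsetneq X$. Then $\Gamma_*\delta=\delta$ in $A$. The classes $\Gamma+{}^t\Gamma$ and ${}^t\Gamma\circ\Gamma$ are numerically trivial, the second by the projection formula. They are also symmetric, the second by Lemma \ref{lesym}. By Theorem \ref{theoscalar}, both annihilate $\delta$ in $A$:
$$0=(\Gamma+{}^t\Gamma)_*\delta=\delta+{}^t\Gamma_*\delta,\qquad
0=({}^t\Gamma\circ\Gamma)_*\delta={}^t\Gamma_*\delta.$$
Hence $\delta=0$ in $A$, and $X$ has a Chow-theoretic decomposition of the diagonal.
\end{proof}

\begin{rema}{\rm The projector onto $H^n(X,\mathbb Q)_{prim}$ is the class of $\Delta_X-\frac13\sum_ih_1^ih_2^{n-i}$, and $-\frac13\equiv1$ modulo $4$. So the scalar in Theorem \ref{theoscalar} is, modulo $2$, half the trace of $W$ on primitive cohomology.}
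\end{rema}

\section{Cubic threefolds and fourfolds}\label{secapp}

Theorem \ref{theoscalar} has the following immediate consequence.

\begin{coro}\label{corocrit}
Assume that a symmetric class $W\in\CH^n(X\times X)$ is supported on $D\times X$, $D\subsetneq X$, and that $4$ does not divide $t(W)$. Then $\CH_0(X)$ is universally trivial.
\end{coro}

\begin{proof}
The integer $t(W)/2$ is odd, so $\delta=W_*\delta=0$ in $A$.
\end{proof}

We first recover \cite[Theorem 5.6]{voisin}.

\begin{coro}[Voisin]
Let $X$ be a smooth cubic fourfold with an integral Hodge class $\alpha\in H^4(X,\mathbb Z)$. If $4$ does not divide the discriminant $d=3\alpha^2-(\alpha\cdot h^2)^2$, then $\CH_0(X)$ is universally trivial.
\end{coro}

\begin{proof}
Integral Hodge classes on a cubic fourfold are algebraic \cite{aspects}, so $\alpha$ is the class of a $2$-cycle $\Sigma$. We have $t(\Sigma\times\Sigma)=\alpha^2+(\alpha\cdot h^2)^2\equiv-d$ modulo $4$, and Corollary \ref{corocrit} applies.
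\end{proof}

Now let $n=3$, and let $(J,\theta)$ be the intermediate Jacobian of $X$, a principally polarized abelian variety of dimension $5$. We identify $H^1(J,\mathbb Z)$ with $H^3(X,\mathbb Z)$. Up to a sign depending on conventions, $\theta=\sum_i\alpha_i\smile\beta_i$ for a symplectic basis $(\alpha_i,\beta_i)$ of $H^3(X,\mathbb Z)$, and $\theta^4/4!$ is the class whose pairing with $\alpha\smile\beta$ is $\langle\alpha,\beta\rangle_X$ for all $\alpha,\,\beta$. The equivalence of (i) and (ii) below is Voisin's criterion \cite[Theorem 1.7]{voisin}.

\begin{theo}
For a smooth cubic threefold $X$, the following are equivalent:

(i) $\CH_0(X)$ is universally trivial.

(ii) $\theta^4/4!$ is the class of a $1$-cycle on $J$.

(iii) $J$ contains an irreducible curve $C$ with $\theta\cdot C$ odd.
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Take a decomposition (\ref{eqdec}). Then $Z^*$ is the identity on $H^3(X,\mathbb Z)$. For each component $Z_k$ of $Z$, let $S_k$ be a desingularization of $pr_1(Z_k)$. The variety $Z_k$ lifts birationally to $S_k\times X$. Its action on $H^3(X,\mathbb Z)$ thus factors through $H^{2\dim S_k-3}(S_k,\mathbb Z)$, which vanishes unless $S_k$ is a surface. Let $S$ be the disjoint union of the surfaces $S_k$, with its map $j:S\to X$. We have obtained a morphism of Hodge structures $H^3(X,\mathbb Z)\to H^1(S,\mathbb Z)$ which is a right inverse of $j_*$. Using the Albanese maps of the $S_k$, we write it as $u^*$ for a morphism $u:S\to J$.

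By Lemma \ref{lesym} applied to the graph of $j$, the class $(j\times j)^*\Delta_X$ is represented by an invariant $1$-cycle $M$ on $S\times S$. With $u_i=u\circ pr_i$, we have
$$\int_Mu_1^*\alpha\smile u_2^*\beta=\langle j_*u^*\alpha,j_*u^*\beta\rangle_X=\langle\alpha,\beta\rangle_X.$$
Let $s=u_1+u_2:S\times S\to J$. Since $s$ is invariant under the exchange of the factors, the part of $M$ outside the diagonal pushes forward to twice a cycle. On a curve $C$ in the diagonal, $s=2u_1$, so $[s_*C]=4[u_{1*}C]$. Hence $[s_*M]=2[N]$ for a $1$-cycle $N$ on $J$. Expanding $s^*\alpha\smile s^*\beta$ and using the invariance of $M$, we find
$$2\int_N\alpha\smile\beta=2\int_{u_{1*}M}\alpha\smile\beta+2\langle\alpha,\beta\rangle_X.$$
So $N-u_{1*}M$ has class $\pm\theta^4/4!$.

(ii)$\Rightarrow$(iii). A $1$-cycle of class $\theta^4/4!$ has $\theta$-degree $5$, so one of its components has odd degree.

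(iii)$\Rightarrow$(i). As in \cite{voisin}, we use the following result of Markushevich--Tikhomirov and Iliev--Markushevich \cite{MT}, \cite{IM}: there are a smooth projective variety $T$ and a class in $\CH^2(T\times X)$ whose Abel--Jacobi map $T\to J$ is surjective with rationally connected general fiber. After a general translation, the fiber over the general point of $C$ is smooth and rationally connected. A projective family over a smooth curve with such a general fiber has a section \cite{GHS}. So the normalization $\nu:C'\to C\subset J$ lifts to $T$. This gives $\Gamma\in\CH^2(C'\times X)$ with $\Gamma^*=\nu^*$ on $H^3(X,\mathbb Z)$.

The class $W=\Gamma\circ{}^t\Gamma=(\Gamma\times\Gamma)_*\Delta_{C'}$ is symmetric by Lemma \ref{lesym}. It is supported on $D\times D$, where $D=pr_2({\rm Supp}\,\Gamma)$ has dimension at most $2$. The K\"unneth decomposition of the diagonal reads
$$[\Delta_X]=\kappa\pm\sum_i(\alpha_i\otimes\beta_i-\beta_i\otimes\alpha_i),$$
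where $\kappa$ is an integral class with $3\kappa=\sum_ih_1^ih_2^{3-i}$. Therefore
$$t(W)=4\,[W]\cdot\kappa\pm2\sum_i\int_{C'}\nu^*(\alpha_i\smile\beta_i)\equiv2\,\theta\cdot C\equiv2\pmod4,$$
and we conclude by Corollary \ref{corocrit}.
\end{proof}

\end{document}
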